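\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[a4paper, width=6in, height=9in, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Translators Asymptotic to Planes are Flat]{A Short Proof that Translators Asymptotic to Planes are Flat}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lynch and Tinaglia showed that a properly immersed translator in $\mathbb{R}^3$ with finitely many ends, each asymptotic to a vertical plane, is itself a vertical plane. We prove this by integrating by parts twice, with no gradient estimate, barrier or maximum principle.
\end{abstract}
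\maketitle

\section{Introduction}

Translators are the surfaces which mean curvature flow moves rigidly at constant velocity, and they serve as models for singularities of the flow. The simplest examples are vertical planes. We give a short proof of the following characterisation of these, due to Lynch and Tinaglia~\cite{LT}. The hypothesis on the ends is recalled in Definition~\ref{def: ends}.

\begin{theorem}\label{main}
If a complete, properly immersed translator $\Sigma$ in $\mathbb{R}^3$ has finite topology, and each of its ends is asymptotic to a vertical plane, then $\Sigma$ is a vertical plane.
\end{theorem}

The surface may intersect itself or be nonorientable, the asymptotic planes may cross, and no rate of convergence is assumed.

Together with a structure theorem of Khan~\cite{Khan}, this result was used in~\cite{LT} to show that complete embedded translators of finite total curvature are flat; see \cite{HLSZ, Han} for immersed and higher codimensional versions. Zhao~\cite{Zhao} treats the analogue of Theorem~\ref{main} for hypersurfaces, Gama, Mart\'in and M{\o}ller~\cite{GMM} allow ends which are merely bounded graphs, and Miura and Rupp~\cite{MR} obtain rigidity results for translators from a calibration energy.

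The proofs in \cite{LT} and \cite{GMM} show that the flux of $e_3^\top$ through large curves tends to zero. In both, the main work is a pointwise decay rate for the slope of each end. This comes from Bernstein's technique in~\cite{LT}, and from barriers and curvature estimates in~\cite{GMM}. Our proof has no such step. Subtracting a divergence-free field from $e_3^\top$ leaves a field $X$ which on each end satisfies
\[
\Div X = |H|^2 \qquad \text{and} \qquad |X| \leq \Div Y,
\]
where $Y$ is an explicit field that tends to zero at infinity, see Lemma~\ref{lem: fields}. One integration by parts for each of these relations gives $H \equiv 0$.

\begin{remark}
The use of $\Div e_3^\top = |H|^2$ to prove flatness is due to Neves and Tian~\cite{NT} and, independently, to Lynch and Tinaglia~\cite{LT}. Both papers exploit the fact that the flux through an end is quadratic in its slope, and $X$ expresses this fact pointwise. The field $Y$ comes from the usual proof of Caccioppoli's inequality, and Proposition~\ref{prop: vanishing} is a cutoff argument in the tradition of Gaffney~\cite{Gaffney} and Karp~\cite{Karp}. Our contribution is the observation that $|X| \leq \Div Y$, and that this inequality replaces the decay estimates. None of the cited results is used below.
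\end{remark}

\section{Preliminaries}

Surfaces are smooth and connected. The operators $\nabla$, $\Div$ and $\Delta$, and all integrals, are those of the induced metric on the abstract surface $\Sigma$. We write $\Sigma \cap B_R$ for the part of $\Sigma$ where $|x| < R$.

A translator is a surface in $\mathbb{R}^3$ with mean curvature vector $H = e_3^\perp$. Let $\nu = (\nu_1, \nu_2, \nu_3)$ be a local unit normal. Since $\nabla x_j = e_j - \nu_j \nu$ and $\Delta x = H = \nu_3 \nu$, the coordinate functions on a translator satisfy
\begin{equation}\label{eq: coordinates}
\langle \nabla x_j, \nabla x_k \rangle = \delta_{jk} - \nu_j \nu_k, \qquad \Delta x_j = \nu_j \nu_3.
\end{equation}
In particular $\Div e_3^\top = \Delta x_3 = |H|^2$. Also, on any surface the rotated gradient $\nu \times \nabla f$ of a smooth function is divergence-free, because $d(df) = 0$.

\begin{lemma}\label{lem: fields}
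On a translator with $\nu_1 \geq 0$, the tangent vector fields
\[
X = \nabla x_3 - \nu \times \nabla x_2, \qquad Y = x_1 \nabla x_1 + \tfrac{1}{2} x_1^2 \, \nabla x_3
\]
satisfy $|X| \leq \Div Y$.
\end{lemma}

\begin{proof}
The vector $\nu \times \nabla x_2 = \nu \times e_2 = (-\nu_3, 0, \nu_1)$ is tangent, so its inner product with $\nabla x_3$ is $\nu_1$. Hence
\[
|X|^2 = (1 - \nu_3^2) - 2\nu_1 + (\nu_3^2 + \nu_1^2) = (1 - \nu_1)^2.
\]
By \eqref{eq: coordinates} and $0 \leq \nu_1 \leq 1$,
\[
\Div Y = (1 - \nu_1^2) + x_1 \nu_1 \nu_3 - x_1 \nu_1 \nu_3 + \tfrac{1}{2} x_1^2 \nu_3^2 \geq 1 - \nu_1 = |X|. \qedhere
\]
\end{proof}

A properly immersed surface of finite topology is the union of a compact set and finitely many disjoint ends $\Sigma_i$. We use the same notion of asymptotic plane as~\cite{LT}.

\begin{definition}\label{def: ends}
An end $\Sigma_i$ is asymptotic to the vertical plane $\Pi_i$ if it is the graph of a function $u_i$, defined on the complement of a bounded open subset of $\Pi_i$, such that $|u_i| + |Du_i| \to 0$ uniformly at infinity.
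\end{definition}

\section{Proof of Theorem~\ref{main}}

We begin with the two integrations by parts, which do not involve the translator equation.

\begin{proposition}\label{prop: vanishing}
Let $X$ and $Y$ be smooth tangent vector fields on a properly immersed surface $\Sigma$ without boundary. Suppose that $\Div X \geq 0$ everywhere, that $|X| \leq \Div Y$ outside a compact set, and that $\int_{\Sigma \cap B_R} |Y| = o(R^2)$ as $R \to \infty$. Then $\Div X \equiv 0$.
\end{proposition}

\begin{proof}
The constant $C = \int_\Sigma (|X| - \Div Y)_+$ is finite. The function $\varphi = (R - |x|)_+$ is Lipschitz and compactly supported on $\Sigma$, with $\varphi \leq R$ and $|\nabla \varphi| \leq 1$. Integrating by parts in the first and last steps, we obtain
\begin{equation}\label{eq: chain}
\frac{1}{2} \int_\Sigma \varphi^2 \Div X \leq \int_\Sigma \varphi |X| \leq CR + \int_\Sigma \varphi \Div Y \leq CR + \int_{\Sigma \cap B_R} |Y|.
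\end{equation}
Divide by $R^2$ and let $R \to \infty$. Since $\varphi/R$ increases to $1$, monotone convergence gives $\int_\Sigma \Div X = 0$.
\end{proof}

It remains to extend the fields of Lemma~\ref{lem: fields} from the ends to the whole surface.

\begin{proof}[Proof of Theorem~\ref{main}]
On each end $\Sigma_i$ we use coordinates in which $\Pi_i = \{x_1 = 0\}$, obtained by a rotation about the vertical axis and a horizontal translation. There $x_1 = u_i$, and we take the unit normal with $\nu_1 > 0$. Choose a smooth function $\chi_i$ on $\Sigma$, supported in the interior of $\Sigma_i$ and equal to $1$ on $\Sigma_i$ outside a compact set. Define
\[
X = e_3^\top - \sum_i \nu \times \nabla(\chi_i x_2), \qquad Y = \sum_i \chi_i \big( x_1 \nabla x_1 + \tfrac{1}{2} x_1^2 \, \nabla x_3 \big),
\]
where the $i$th terms use the coordinates and normal of $\Sigma_i$ and vanish off $\Sigma_i$.

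Rotated gradients are divergence-free, so $\Div X = |H|^2$ on all of $\Sigma$. Lemma~\ref{lem: fields} gives $|X| \leq \Div Y$ outside a compact set. The finitely many ends are graphs with bounded slope at infinity, so $\Sigma \cap B_R$ has area $O(R^2)$. Moreover $|Y| \leq |u_i| + \frac{1}{2} u_i^2 \to 0$ at infinity on each end, and therefore $\int_{\Sigma \cap B_R} |Y| = o(R^2)$. Proposition~\ref{prop: vanishing} now gives $H \equiv 0$.

Thus $\nu_3 \equiv 0$, so any local unit normal takes its values in a circle. The shape operator then has zero determinant as well as zero trace, and being symmetric it vanishes. As $\Sigma$ is complete and connected it is a plane, which is vertical because $\nu_3 = 0$.
\end{proof}

\begin{remark}
The same computation, performed twice, applies when $u_i$ and $Du_i$ are only bounded, a case which \cite{GMM} treats by sharp decay estimates. Suppose $|u_i| \leq M$ and $|Du_i| \leq M$. Then the right-hand side of \eqref{eq: chain} is $O(R^2)$. This gives $\int_\Sigma |H|^2 < \infty$ and, on replacing $R$ by $2R$, also $\int_{\Sigma \cap B_R} |X| = O(R)$. The area bound and the Cauchy--Schwarz inequality, applied for $H$ outside an arbitrarily large fixed ball, yield
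\[
\int_{\Sigma \cap B_R} |H| = o(R), \qquad \int_{\Sigma \cap B_R} |X|^{1/2} = O(R^{3/2}).
\]
Now let $Z = \sum_i \chi_i x_1 \nabla x_1$. Outside a compact set, \eqref{eq: coordinates} and $|X| = 1 - \nu_1$ give $|X| \leq \Div Z + M|H|$ and $|Z| \leq M (2|X|)^{1/2}$. Repeating \eqref{eq: chain} with $Z$ in place of $Y$, we find
\[
\frac{1}{2} \int_\Sigma \varphi^2 |H|^2 \leq O(R) + MR \int_{\Sigma \cap B_R} |H| + \int_{\Sigma \cap B_R} |Z| = o(R^2).
\]
So again $H \equiv 0$, and $\Sigma$ is a vertical plane.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Gaffney}
M.~P. Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. (2) \textbf{60} (1954), 140--145.

\bibitem{GMM}
E.~S. Gama, F.~Mart\'in and N.~M. M{\o}ller, \emph{Collapsed translating solitons with planar wings}, arXiv:2610.31669.

\bibitem{HLSZ}
X.~Han, J.~Li, J.~Sun and J.~Zhou, \emph{A Bernstein type theorem for a two dimensional translating soliton in $\mathbb{R}^4$ with finite total curvature}, arXiv:2608.30570.

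\bibitem{Han}
Y.~Han, \emph{Rigidity of translating solitons with finite total curvature}, arXiv:2612.00776.

\bibitem{Karp}
L.~Karp, \emph{On Stokes' theorem for noncompact manifolds}, Proc. Amer. Math. Soc. \textbf{82} (1981), 487--490.

\bibitem{Khan}
I.~Khan, \emph{The structure of translating surfaces with finite total curvature}, arXiv:2012.06926.

\bibitem{LT}
S.~Lynch and G.~Tinaglia, \emph{Translators asymptotic to planes}, arXiv:2509.17391.

\bibitem{MR}
T.~Miura and F.~Rupp, \emph{Calibration energy and mean curvature flow}, arXiv:2606.04586.

\bibitem{NT}
A.~Neves and G.~Tian, \emph{Translating solutions to Lagrangian mean curvature flow}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5655--5680.

\bibitem{Zhao}
Y.~Zhao, \emph{Translators asymptotic to vertical hyperplanes}, arXiv:2509.05650.

\end{thebibliography}

\end{document}
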